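\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\begin{document}
\title{Triangle-packing by random hill-climbing:\\ from the 3/2 barrier to Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random greedy algorithm for packing triangles in $K_n$ halts with about $n^{3/2}$ edges uncovered. Stinson's hill-climbing algorithm (1985) allows one further move, in which a new triangle displaces a single old one. It is the standard way to generate Steiner triple systems in practice, but it can get stuck, and the evidence for its efficiency has been experimental.

We prove that one extra rule makes the algorithm succeed always. If it skips every step that would disconnect the graph of uncovered edges, then it constructs a Steiner triple system in expected polynomial time for every $n\equiv1,3\pmod 6$. We also show that the unmodified algorithm, for odd $n$ and from any initial packing, reduces the uncovered graph in expected polynomial time to disjoint $4$-cycles and $5$-cycles with at most $4n/5$ edges in all. The constant $4/5$ is best possible. Both results come from an augmentation theorem that requires no pseudorandomness and that also yields new proofs of Kirkman's existence theorem and Keevash's count of Steiner triple systems.
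\end{abstract}

\section{Introduction}

A \emph{packing} is a set $P$ of edge-disjoint triangles in the complete graph on $[n]$. Its \emph{leave} $L=L(P)$ is the graph formed by the uncovered edges. We discard isolated vertices from leaves and regard the empty graph as connected. A packing with empty leave is a Steiner triple system. Throughout the paper $n\ge3$ is odd, so all degrees in a leave are even.

We study the hill-climbing algorithm of Stinson~\cite{Stinson}. In each step it picks a uniformly random vertex $x$ of the leave and a uniformly random pair $y,z$ of neighbors of $x$ in the leave.
\begin{itemize}
\item If $yz$ is uncovered, it adds $xyz$ to the packing. We call this a \emph{gain}.
\item Otherwise $yz$ lies in a triangle $wyz\in P$, and it replaces $wyz$ by $xyz$. We call this a \emph{swap} at $x$.
\end{itemize}
The number of uncovered edges never increases, and the algorithm stops if it reaches zero.

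How close a simple random process can come to a Steiner system is a central question of probabilistic design theory. Most of the work on it concerns the random greedy algorithm, which keeps adding a uniformly random triangle of the leave. Spencer~\cite{Spencer} and R\"odl and Thoma~\cite{RT} showed that it leaves $o(n^2)$ edges with high probability (w.h.p.), and Grable~\cite{Grable} obtained a power saving. Bohman, Frieze and Lubetzky lowered the exponent to $5/3$ in~\cite{BFL} and then determined it to be $3/2$ in~\cite{BFL2}. Joos and K\"uhn~\cite{JK} extended the latter result to hypergraphs. The final number of edges is now known to be $(\frac1{2\sqrt2}+o(1))n^{3/2}$; see~\cite{OpenAI} and Keevash~\cite{Keevash26}. So the greedy algorithm is well understood, and it stops far short of a Steiner triple system.

In experiments, swaps close this gap completely. Hill-climbing appears to find a Steiner triple system in $\Theta(n^2\log n)$ steps~\cite{Stinson}. On the other hand, there are packings from which it never terminates. Heinlein and \"Osterg{\aa}rd~\cite{HO} discuss both phenomena. We know of no earlier positive result on the following question.

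\begin{problem*}
Can hill-climbing be proved to construct Steiner triple systems, and to do so in polynomial time?
\end{problem*}

The methods used for the greedy algorithm meet a basic difficulty here. They track statistics of the leave that are large enough to be concentrated. Near the end of a run of hill-climbing the leave has only a few edges, and a gain requires a coincidence whose heuristic probability is of order $1/n$. Whether that coincidence can occur at all depends on the fine structure of a packing that the algorithm has rewritten many times.

We avoid this difficulty by making no assumption on the packing. Define \emph{connected hill-climbing} to be Stinson's algorithm with a single change: a step is skipped if it would make the leave disconnected. Skipped steps count toward the running time.

\begin{maintheorem}\label{thm:connected}
There is an absolute constant $C$ with the following property. Start connected hill-climbing from any packing with connected leave, such as the empty packing. If $n\equiv1,3\pmod6$, then the expected number of steps needed to reach a Steiner triple system is at most $n^C$. If $n\equiv5\pmod6$, the same bound holds for reaching a maximum packing, whose leave is a $4$-cycle.
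\end{maintheorem}

For the original algorithm we determine how large the leave can remain in the worst case.

\begin{maintheorem}\label{thm:original}
Start Stinson's algorithm from any packing. After an expected number of at most $n^C$ steps, the leave is a vertex-disjoint union of $4$-cycles and $5$-cycles, possibly empty, with at most $4n/5$ edges. For $n\equiv15\pmod{30}$, the algorithm started from the empty packing has positive probability of never getting below $4n/5$ uncovered edges.
\end{maintheorem}

In particular, after $n^{C+1}$ steps the original algorithm leaves at most $4n/5$ edges w.h.p., against order $n^{3/2}$ for the greedy algorithm.

The proofs do not assume that Steiner triple systems exist, so Theorem~\ref{thm:connected} contains a proof of Kirkman's theorem~\cite{Kirkman} by local search. Two of our tools are borrowed. Exchanging two vertices along an alternating path of triangles is a standard operation on partial designs; see Andersen, Hilton and Mendelsohn~\cite{AHM} and Bryant and Horsley~\cite{BH}. The passage from explicit move sequences to a time bound is the canonical path method of Jerrum and Sinclair~\cite{JS}. Swaps can carry out only very special exchanges. The new point is that a \emph{bounded} number of these always creates a triangle once some component of the leave has at least six edges.

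Section~\ref{sec:augment} states this augmentation result as Theorem~\ref{thm:augment} and derives Theorems~\ref{thm:connected} and~\ref{thm:original} from it. Section~\ref{sec:proof} contains its proof.

\section{Augmenting Sequences}\label{sec:augment}

A \emph{trail} is a walk with distinct edges. A swap at $x$ replaces the path $y,x,z$ in the leave by $y,w,z$, and a swap at $w$ undoes it. Hence if $y,x,z$ are consecutive on a trail in the leave, the swap changes one entry and gives a trail in the new leave. We then speak of a swap at that \emph{position} of the trail. Swaps at positions of an Euler tour of the leave keep the leave connected.

Let $u,y,z,v$ be a trail in the leave with $u\ne v$. A \emph{slide} on this trail is a sequence of at most $n$ swaps, made alternately at its two inner positions and starting with either one. The vertices $u,v$ stay in place and are called the \emph{pivots}. A single swap is a slide, and so are the reverse and every initial segment of a slide. At most $n^5$ packings can be reached from a given packing by one slide.

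Call a triangle $T$ of a connected leave $L$ \emph{removable} if the graph $L-T$ obtained by deleting its edges is connected.

\begin{theorem}\label{thm:augment}
Let $P$ be a packing with leave $L$.
\begin{enumerate}
\item[(a)] If some component of $L$ has at least six edges, then at most $8$ slides lead from $P$ to a packing whose leave contains a triangle.
\item[(b)] If $L$ is connected and has at least six edges, then at most $20$ slides lead from $P$ to a packing whose leave contains a removable triangle. The leave is connected after every swap in these slides.
\end{enumerate}
\end{theorem}

A slide may have length of order $n$, so the algorithm may be exponentially unlikely to follow a prescribed one. A polynomial bound nevertheless follows, because swaps are reversible and only polynomially many of our sequences pass through any one packing.

\begin{lemma}\label{lem:exit}
Consider either algorithm. Let $\Omega$ be a set of packings with the same positive number of uncovered edges, all with connected leave in the case of connected hill-climbing. Suppose that from each $P\in\Omega$ at most $20$ slides, made of permitted swaps, lead out of $\Omega$ or to a packing where a gain is permitted. Then from any start in $\Omega$ the expected time to exit $\Omega$ is $O(n^{206}\log n)$.
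\end{lemma}

\begin{proof}
Let $\nu(P)$ be the number of vertices of $L(P)$, let $d_v$ be the degree of $v$ in $L(P)$, and put
\[
\pi(P)=\nu(P)\prod_{v\in[n]}d_v!\,.
\]
Let $Q$ be the transition matrix restricted to $\Omega$, and let $\kappa(P)=1-\sum_{P'\in\Omega}Q(P,P')$ be the exit probability. If $P'$ arises from $P$ by a swap that replaces $x$ by $w$, then
\[
\pi(P)Q(P,P')=\frac{\pi(P)}{\nu(P)\binom{d_x}2}=2\,(d_x-2)!\prod_{v\ne x}d_v!
=\frac{\pi(P')}{\nu(P')\binom{d_w+2}2}=\pi(P')Q(P',P)\,,
\]
where all degrees refer to $P$. So $Q$ is self-adjoint on $\ell^2(\Omega,\pi)$, and for real $f$,
\begin{equation}\label{eq:form}
\langle f,(I-Q)f\rangle=\sum_{\{P,P'\}\subseteq\Omega}\pi(P)Q(P,P')\big(f(P)-f(P')\big)^2+\sum_{P\in\Omega}\pi(P)\kappa(P)f(P)^2\,.
\end{equation}

Every permitted step has probability at least $n^{-3}$. For each $P\in\Omega$, stop the given sequence before it leaves $\Omega$ and erase its loops. This gives a path $P=P_0,\dots,P_r$ in $\Omega$ with $r\le20n$ and $\kappa(P_r)\ge n^{-3}$, where each $P_i$ is within $20$ slides of $P$. The only effect of a slide on the leave is to replace the two inner vertices of a trail. It therefore changes $\prod_v d_v!$ by a factor of at most $n^4$, and $\pi$ by a factor of at most $n^5$. Thus $\pi(P)\le n^{100}\pi(P_i)$, and by Cauchy--Schwarz,
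\[
\pi(P)f(P)^2\le21n^{104}\Big[\sum_{i<r}\pi(P_i)Q(P_i,P_{i+1})\big(f(P_i)-f(P_{i+1})\big)^2+\pi(P_r)\kappa(P_r)f(P_r)^2\Big]\,.
\]
Since slides can be reversed, each packing lies on at most $n^{100}$ of these paths. Summing over $P$ and using~\eqref{eq:form} gives
\[
\langle f,(I-Q)f\rangle\ge\lambda\langle f,f\rangle\qquad\mbox{where}\qquad\lambda=1/(21n^{204})\,.
\]
So the largest eigenvalue of $Q$ is at most $1-\lambda$. As $Q$ is self-adjoint and has nonnegative entries, this eigenvalue equals its norm. The probability of staying in $\Omega$ for $t$ steps from $P$ is therefore
\[
(Q^t\mathbf 1)(P)\le\sqrt{\pi(\Omega)/\pi(P)}\;(1-\lambda)^t\,.
\]
There are at most $n^{n^2}$ packings and $1\le\pi\le n^{n^2}$ on $\Omega$, so the expected exit time is $O(\lambda^{-1}n^2\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
For $m\ge6$ let $\Omega$ consist of the packings with a connected leave of $m$ edges. By Theorem~\ref{thm:augment}(b), Lemma~\ref{lem:exit} applies, and the only way to exit $\Omega$ is a gain. There are fewer than $n^2$ gains, so we reach $m<6$ in expected polynomial time. Now $m\equiv\binom n2\pmod3$ and all degrees are even. If $n\equiv1,3\pmod6$, the leave is empty or is a triangle, which the next step covers. If $n\equiv5\pmod6$, it is a $4$-cycle, and no smaller leave is possible.
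\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:original}]
Suppose a component of the leave is a $4$-cycle or a $5$-cycle. Its \emph{halo} consists of its own vertices and the third vertices of the triangles covering its diagonals. These third vertices lie off the cycle, and each serves at most two diagonals. So the halo of a $4$-cycle has at least $5$ vertices, and that of a $5$-cycle has at least $8$. Call a packing \emph{settled} if all components of its leave are $4$-cycles or $5$-cycles and their halos are pairwise disjoint. A settled packing has at most $4n/5$ uncovered edges.

Let $\Omega$ consist of the unsettled packings with $m$ uncovered edges, and let $P\in\Omega$. If the leave contains a triangle, a gain is possible. If it has a component with at least six edges, Theorem~\ref{thm:augment}(a) applies. Otherwise all components are $4$-cycles or $5$-cycles, and two halos share a vertex $w$. At most one swap on each of these two cycles puts $w$ on both. This creates a component with at least eight edges, and Theorem~\ref{thm:augment}(a) applies again. By Lemma~\ref{lem:exit}, in expected polynomial time the algorithm makes a gain or reaches a settled packing. Summing over $m$ proves the first assertion.

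For the second, write $n=5t$ with $t\equiv3\pmod6$ and take a Steiner triple system on $t$ points. Replace each point by a copy of $\mathbb Z_5$, and each triple by the $25$ triangles $(a,b,a+b)$ across its three copies. Inside each copy add two edge-disjoint triangles, which leaves a $4$-cycle. From this packing every step stays inside one copy and leaves a $4$-cycle there, so $4n/5$ edges remain uncovered forever. Like every packing, it can be built from the empty one by gains alone, which has positive probability.
\end{proof}

The augmentation theorem also lets us count. The following bound is the lower half of Wilson's conjecture, first proved by Keevash~\cite{Keevash18}. The matching upper bound is due to Linial and Luria~\cite{LL}.

\begin{corollary}
For $n\equiv1,3\pmod6$ there are at least $\big((1-o(1))n/e^2\big)^{n^2/6}$ Steiner triple systems on $[n]$.
\end{corollary}

\begin{proof}
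Let $a_m$ count the packings with a connected leave of $m$ edges. Reversing a gain and $20$ slides in Theorem~\ref{thm:augment}(b) shows that $a_m\le n^{102}a_{m-3}$ for $m\ge6$, and this is clear for $m=3$.

Put $p_i=1-6i/n^2$ and $k=\lfloor(1-n^{-1/4})n^2/6\rfloor$. By~\cite[Theorem~2.1]{BFL}, w.h.p.\ and uniformly for $i\le k$, the leave after $i$ steps of the greedy algorithm has $(1+o(1))n^3p_i^3/6$ triangles and all its co-degrees are $(1+o(1))np_i^2$. In particular it is connected. Each run of $k$ steps with these properties has probability $e^{o(n^2)}\prod_{i<k}6/(n^3p_i^3)$, and each packing arises from at most $k!$ runs. Hence for $m=\binom n2-3k=O(n^{7/4})$,
\[
a_m\ge\frac{e^{o(n^2)}}{k!}\prod_{i<k}\frac{n^3p_i^3}6=e^{o(n^2)}\Big(\frac n{e^2}\Big)^{n^2/6}\,.
\]
Finally, $a_0\ge n^{-34m}a_m$.
\end{proof}

Two natural questions are not settled here. Our exponent $C$ is large, and we have not tried to bring it near the observed running time. Also, we do not prove that the unmodified algorithm, started from the empty packing, succeeds w.h.p. By Theorem~\ref{thm:original}, what remains is to show that it is unlikely to be caught in a leave made of $4$-cycles and $5$-cycles.

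\section{Proof of Theorem~\ref{thm:augment}}\label{sec:proof}

For distinct vertices $u,v$ let $\Gamma_{u,v}$ be the graph on $[n]\setminus\{u,v\}$ in which $pq$ is an edge of color $u$ if $upq\in P$, and an edge of color $v$ if $vpq\in P$. Every vertex meets at most one edge of each color. A vertex $p$ has no edge of color $u$ exactly when $up\in L$ or $uvp\in P$, and in the second case $p$ is isolated.

Let $u,y,z,v$ be a trail in $L$. If $u\ne v$, then $y$ misses color $u$ and $z$ misses color $v$. So each of them is an end of a path component of $\Gamma_{u,v}$, possibly a single vertex. We call the trail \emph{linked} if $u\ne v$ and $y,z$ lie in the same component, which we call its \emph{chain}. Otherwise the trail is \emph{unlinked}. In particular a triangle, where $u=v$, is an unlinked trail.

The next two lemmas show that linked trails let us rearrange the leave, while unlinked trails give triangles. In Sections~\ref{sec:long} and~\ref{sec:hex} we show that a few rearrangements must produce an unlinked trail. Section~\ref{sec:conn} deals with connectivity.

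\begin{lemma}\label{lem:linked}
Let $u,y,z,v$ be linked, with chain $D$. Then $D$ has an odd number of vertices, and none of them other than $y,z$ is adjacent in $L$ to $u$ or $v$. Moreover:
\begin{enumerate}
\item[(i)] One slide turns the trail into $u,z,y,v$. Its effect on $P$ is to interchange the colors $u,v$ on the edges of $D$.
\item[(ii)] For any vertex $p$ of $D$ and either inner position, one slide brings $p$ to that position. It alters only triangles formed by a pivot and two vertices of $D$. The new trail is linked, and its chain has the same vertex set as $D$.
\end{enumerate}
\end{lemma}

We call the slide in (i) the \emph{transposition} of $y$ and $z$.

\begin{proof}
Write the chain as $z=z_0,z_1,\dots,z_k=y$. Its first edge has color $u$ and its last has color $v$, so $k$ is even and at least $2$. Its inner vertices meet both colors, so they are not adjacent in $L$ to a pivot.

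Put $z_{-1}=y$ and start the slide at the position of $y$. By induction, for $1\le j\le k$ the $j$-th swap replaces $z_{j-2}$ by $z_j$. It removes the triangle on $z_{j-1}z_j$ and adds the triangle formed by the same pivot and $z_{j-2}z_{j-1}$. After it, the cycle $z_0z_1\cdots z_kz_0$ has the edge $z_{j-1}z_j$ in the leave and all its other edges in $\Gamma_{u,v}$. Thus the new trail is linked, with a chain on the same vertex set. The vertex $z_j$ is next to $u$ for odd $j$ and next to $v$ for even $j$. Since $k$ is even, the slide that starts at the position of $z$ brings each $z_j$ to the opposite position. This proves (ii).

After $k$ swaps the trail is $u,z_{k-1},y,v$. One more swap removes the triangle $uyz$ added by the first swap, adds $uz_{k-1}y$, and gives $u,z,y,v$. Each edge $z_{j-1}z_j$ of $D$ was uncovered by swap $j$ and covered with the other pivot by swap $j+1$. This proves (i).
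\end{proof}

\begin{lemma}\label{lem:unlinked}
Let $u,y,z,v$ be unlinked with $u\ne v$, and let $L_0$ be $L$ without the three edges of this trail. Choose either $y$ or $z$, and let $e$ be the other end of its path in $\Gamma_{u,v}$. Then one slide gives a leave containing a triangle whose deletion results in
\begin{equation}\label{eq:outcome}
L_0-ue+ve\quad\mbox{with }ue\in L_0\,,\qquad\mbox{or}\qquad L_0-ve+ue\quad\mbox{with }ve\in L_0\,.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry choose $z$. Let its path be $z=z_0,\dots,z_k=e$ with $k\ge0$, and note that it avoids $y=z_{-1}$. Make $k$ swaps as in the previous proof.

If $k$ is even, the trail becomes $u,z_{k-1},e,v$. In the original packing $e$ had no edge of color $u$. Also $uve\notin P$, since either $e=z$ or $e$ was not isolated. Hence $ue\in L$, and $ue\in L_0$ because $e\ne y$. The required triangle is $uz_{k-1}e$. If $k$ is odd, the trail becomes $u,e,z_{k-1},v$. The same reasoning gives $ve\in L_0$, and the triangle is $ez_{k-1}v$.
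\end{proof}

\subsection{Long tours ($m\ge7$)}\label{sec:long}

\begin{lemma}\label{lem:long}
Let $t_0,t_1,\dots,t_m=t_0$ be a closed trail in $L$ with $m\ge7$, positions being taken modulo $m$. At most seven slides along it, changing only positions $1,\dots,7$, produce an unlinked trail at positions $i,\dots,i+3$ for some $0\le i\le5$. Both ends of this trail are among the original vertices $t_0,\dots,t_8$.
\end{lemma}

\begin{proof}
We describe several sequences of slides. Whenever a trail that we are about to use is unlinked, we stop there. Its ends will always be original vertices.

First suppose that some vertex occupies two positions $h<j$ among $1,\dots,7$. Since the edges of a trail are distinct, $3\le j-h\le6$. By at most three transpositions we can move either occurrence toward the other until they are at distance three. This gives a triangle, which is an unlinked trail. We may therefore assume that $t_1,\dots,t_7$ are distinct.

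Next suppose that positions $1,\dots,7$ hold $t_1,\dots,t_7$ in some order. Suppose also that the chain of a linked trail on four of these positions contains a vertex $q$ standing at one of the other three. By Lemma~\ref{lem:linked}(ii) we can slide a second occurrence of $q$ to the inner position nearer to the first occurrence. We then move the first occurrence toward the second as above. The only vertex that may be new lies on the far side of the second occurrence, so it is never a pivot. In this situation four further slides suffice.

The two sequences below use at most three transpositions each. So if the lemma fails, every trail considered in them is linked, and its chain avoids the vertices at the other three positions. We derive a contradiction. Write
\[
(t_1,\dots,t_7)=(u,a,b,c,d,v,s)\,,
\]
and let $\Gamma$ be the graph $\Gamma_{u,v}$ of the initial packing. The vertex $a$ is an end of a path component of $\Gamma$.

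For the first sequence, transpose $v$ with $d$ and then with $c$:
\[
(u,a,b,c,d,v,s)\ \to\ (u,a,b,c,v,d,s)\ \to\ (u,a,b,v,c,d,s)\,.
\]
Each triangle removed or added contains one of the pivots $b,c,d,s$. None contains $u$, which is neither a pivot nor on a chain. The trail $u,a,b,v$ is now linked, by a chain from $a$ to $b$ that avoids $c,d,s$. The edges of color $u$ on this chain belong to $\Gamma$, as no triangle through $u$ has changed. Its edges of color $v$ avoid $b$ as well as $c,d,s$, because $bv$ is uncovered, so they too belong to $\Gamma$. Consequently, \emph{the first of $b,c,d,s$ met on the path from $a$ in $\Gamma$ is $b$.}

For the second sequence, return to the initial packing and transpose $b$ and $c$. The pivots are $a,d$ and the chain avoids $u,v$, so $\Gamma_{u,v}$ is still $\Gamma$. The positions now read $(u,a,c,b,d,v,s)$. Repeating the previous paragraph shows that the first of $b,c,d,s$ met on the path from $a$ in $\Gamma$ is $c$. This is a contradiction.
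\end{proof}

\subsection{The hexagon ($m=6$)}\label{sec:hex}

On a hexagon the vertices $u$ and $s$ of the last argument coincide. Here we use the parity of chains instead.

\begin{lemma}\label{lem:hex}
If $L$ contains a $6$-cycle, then at most five slides along it produce an unlinked trail on four consecutive positions.
\end{lemma}

\begin{proof}
Again we stop if a trail that we are about to use is unlinked. Write the cycle as $(y',u,y,z,v,z')$, and let $D$ and $D'$ be the vertex sets of the chains of $u,y,z,v$ and $u,y',z',v$. By Lemma~\ref{lem:linked} we have $y'\notin D$, so these are different components of $\Gamma_{u,v}$. Both have odd size.

Consider the pairs $pq$ with $p\in D$ and $q\in D'$. Their number is odd, and none is covered by a triangle through $u$ or $v$. A triangle inside $D\cup D'$ covers zero or two of them. Hence some such pair $pq$ is either uncovered or covered by a triangle $pqw$ with
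\[
w\notin D\cup D'\cup\{u,v\}\,.
\]
By Lemma~\ref{lem:linked}(ii) we can slide on the two trails independently, without affecting $D$, $D'$ or the way $pq$ is covered.

If $pq$ is uncovered, bring both $p$ and $q$ next to $u$. The cycle then contains a trail $q,u,p,r$ in which $p$ is adjacent in the leave to both ends. So $p$ is isolated in $\Gamma_{q,r}$ and this trail is unlinked.

Otherwise bring $p$ next to $u$ and $q$ next to $v$. After renaming the vertices of the cycle we have $y=p$ and $z'=q$, so $wyz'\in P$. Let $c$ be the neighbor of $z$ on the chain through $D$, so that $uzc\in P$. Now make a transposition, a single swap, and another transposition:
\[
(y',u,y,z,v,z')\ \to\ (y',y,u,z,v,z')\ \to\ (w,y,u,z,v,z')\ \to\ (w,u,y,z,v,z')\,.
\]
The first transposition has pivots $y',z$, so it preserves $wyz'$. This is why the swap replaces $y'$ by $w$.

We follow the changes to $\Gamma_{u,v}$. The swap involves neither $u$ nor $v$. In both transpositions $v$ is adjacent in the leave to the pivot $z$, so it is off the chain and no triangle through $v$ changes. In both, $u$ is an end of the chain, so exactly one triangle through $u$ changes. The first transposition replaces $uzc$ by $uy'c$. At that point the component of $y$ in $\Gamma_{u,v}$ is the path that runs from $y$ to $c$ in $D$, crosses to $y'$, and runs through $D'$ to $z'$. Its vertex set is
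\[
(D\setminus\{z\})\cup D'\,.
\]
The second transposition replaces some triangle $uwc'$ by $uzc'$. None of $w,c',z$ lies in the component of $y$, so this component is unchanged. It does not contain $z$, and hence the final trail $u,y,z,v$ is unlinked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:augment}(a)]
Take an Euler tour of the component. If it has six edges and repeats a vertex, it contains a triangle. Otherwise Lemma~\ref{lem:long} or Lemma~\ref{lem:hex} gives an unlinked trail after at most seven slides. Either this trail is a triangle, or Lemma~\ref{lem:unlinked} gives a triangle after one more slide.
\end{proof}

\subsection{Keeping the leave connected}\label{sec:conn}

The triangle just found need not be removable. Say that a triangle $T$ in a connected leave $L$ \emph{cuts off} $K$ if $L-T$ has exactly two components and $K$ is one of them. We will arrange for $K$ to have bounded size and then shrink it.

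Suppose that the trail in Lemma~\ref{lem:unlinked} is part of an Euler tour of $L$, so that the rest of the tour traverses $L_0$ from $v$ to $u$. Consider the outcome $L_0-ue+ve$ in~\eqref{eq:outcome}. If $ue$ is not a bridge of $L_0$, this graph is connected. If $ue$ is a bridge, the traversal crosses it exactly once. It is then the edge by which the traversal first arrives at $u$, and the side of it that contains $u$ is a closed trail $K_u$ forming the end of the traversal. The vertices $e,v$ lie on the other side. We conclude:
\begin{itemize}
\item[($*$)] The triangle is removable unless $ue$ is a bridge of $L_0$ and $K_u$ has an edge. In that case it cuts off $K_u$.
\end{itemize}
The same holds for the outcome $L_0-ve+ue$, with a closed trail $K_v$ at $v$ forming the beginning of the traversal.

\begin{lemma}\label{lem:choice}
In this situation one of the following holds.
\begin{enumerate}
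\item[(i)] One slide produces a removable triangle.
\item[(ii)] The traversal of $L_0$ begins and ends with vertex-disjoint closed trails $K_v$ and $K_u$ of positive length. For each of them, one slide produces a triangle that cuts it off.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:unlinked} once with $y$ and once with $z$. The two vertices $e$ lie in different components of $\Gamma_{u,v}$, so the two outcomes delete different edges of $L_0$. At most one edge at $u$ is a bridge of $L_0$, and likewise at $v$. If neither triangle is removable, then by ($*$) one cuts off $K_u$ and the other cuts off $K_v$. The bridge at $v$ separates $K_v$ from $u$. So $K_v$ is traversed before the bridge at $u$, and is therefore disjoint from $K_u$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Suppose a triangle $T$ in a connected leave cuts off $K$. Then one slide along an Euler tour produces either a removable triangle or a triangle that cuts off a graph with fewer edges than $K$.
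\end{lemma}

\begin{proof}
Let $B$ be the other component of $L-T$. Both $K$ and $B$ have even degrees and meet $T$. Write $T=xyz$ with $x$ in $K$ and $y$ in $B$, and let $a$ be a neighbor of $x$ in $K$. The trail $y,z,x,a$ extends to an Euler tour: traverse $K-xa$ from $a$ to $x$, then the edge $xy$, and then $B$. Since $x$ is adjacent in $L$ to both $y$ and $a$, it is isolated in $\Gamma_{y,a}$, and the trail is unlinked.

Apply Lemma~\ref{lem:unlinked} with the path of $z$, so that $e\ne x$. If the edge deleted from $L_0$ is $ye$, it belongs to $B$ and so lies on a cycle. The triangle is then removable by ($*$). If the deleted edge is $ae$, it belongs to $K-xa$. By ($*$), the triangle is removable or cuts off the part of the traversal before $ae$, which is a proper subgraph of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:augment}(b)]
Let $t_0,\dots,t_m=t_0$ be an Euler tour of $L$. All our slides are made along Euler tours, so the leave stays connected. A triangle formed by three consecutive edges of an Euler tour is removable, so we are done whenever one appears.

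If $m\in\{6,7\}$, use Lemma~\ref{lem:hex} or Lemma~\ref{lem:long} to obtain an unlinked trail. Then $L_0$ has at most four edges, so alternative (i) of Lemma~\ref{lem:choice} holds.

Now let $m\ge8$. Among the closed segments of the cyclic tour that have at least eight edges, choose a shortest one; the whole tour is a candidate. Shift the indices so that this segment is $t_0,\dots,t_g=t_0$, where $8\le g\le m$. By minimality,
\begin{equation}\label{eq:short}
t_h=t_j\ \mbox{ with }\ 0\le h<j<g\qquad\mbox{implies}\qquad j-h\le7\,.
\end{equation}
Apply Lemma~\ref{lem:long}. After at most seven slides there is an unlinked trail at positions $i,\dots,i+3$, where $0\le i\le5$, with ends $u,v\in\{t_0,\dots,t_8\}$. Positions $8,\dots,m$ still hold their original vertices. We may assume that $u\ne v$ and that alternative (ii) of Lemma~\ref{lem:choice} holds. The traversal of $L_0$ runs from position $i+3$ to position $m+i$. Let $K_v$ end at position $j$.

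If $j<g$, then $j\le15$. Indeed, either $j\le8$, or $t_j=v\in\{t_0,\dots,t_8\}$ and~\eqref{eq:short} applies. So $K_v$ has at most $12$ edges. If $j\ge g$, then $K_v$ contains $t_g=t_m$, and so $K_u$ does not. Thus $K_u$ begins after position $m$ and has fewer than five edges.

In either case one slide produces a triangle that cuts off a graph with at most $12$ edges. A graph that is cut off has at least three edges, so at most ten applications of Lemma~\ref{lem:shrink} give a removable triangle. We have used at most $7+1+10\le20$ slides, and Theorem~\ref{thm:augment} is proved.
\end{proof}

\end{document}
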